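\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\vec#1{\boldsymbol{#1}}
\def\d{\mathrm{d}}
\begin{document}

\begin{center}
{\LARGE\bf A minimal window for Borromean binding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that three bosons with an arbitrary attractive central pair potential are bound at a coupling at least $0.2\%$ below the two-body threshold. The best shape-independent margin is less than $2.4\%$, even for superpositions of Yukawa potentials. It vanishes if only two of the three pairs interact.
\end{abstract}

\section{Introduction}
Many models of hadronic molecules place a pair of hadrons very close to the onset of binding. In his survey of hadron spectroscopy, Richard \cite{survey} pointed out that the fate of such a pair then depends on poorly known details, whereas three hadrons might still form a Borromean state, i.e., a bound state without any bound pair. The question addressed here is whether this three-body gain can be guaranteed independently of the shape of the attraction.

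The gain is measured by the ratio $g_3/g_2$ of the couplings needed to bind three and two bosons. Richard and Fleck \cite{RF} derived $g_3/g_2\ge 2/3$ from the Hall--Post inequalities. This limits the window from above, but does not ensure that it is open. Goy et al.\ \cite{Goy} asked how much the ratio can vary with the potential. Moszkowski et al.\ \cite{Mosz} gave a proof, due to Basdevant, that $g_3\le g_2$ for attractive forces. They also concluded from several examples that monotonic short-range potentials give $g_3/g_2\simeq0.8$. For a later review, see \cite{RVV}.

The Efimov effect \cite{Efimov} implies $g_3<g_2$ for each given short-range attraction, with a margin that depends on the potential. For the inverse-square potential, Guevara, Wang and Esry \cite{GWE} found numerically three-body states at couplings too weak to bind a pair. Hoffmann-Ostenhof et al.\ \cite{HHLT} proved for this potential a Hardy inequality that amounts to $g_3/g_2>0.86$. To our knowledge, no bound $g_3/g_2\le\mathrm{const}<1$ valid for all attractive potentials has been established.

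\section{The new results}
With $\hbar=m=1$ and the centre of mass removed, consider in three dimensions
\begin{equation}
H_N(g)=\sum_{i=1}^N\frac{\vec p_i^2}{2}-g\sum_{i<j}v(r_{ij})~,\qquad v\ge0~.
\end{equation}
Let $g_N$ be the largest coupling for which $H_N$ has no negative expectation value. We assume only that $v$ is measurable and that $0<g_2<\infty$. If $v$ is of short range, say in $L^{3/2}(\mathbb R^3)$, the three-body continuum starts at zero energy for $g<g_2$. There is then a Borromean state for $g_3<g<g_2$.

We shall also use the short-range, monotonic potentials
\begin{equation}\label{veps}
v_\epsilon(r)=\int_\epsilon^{1/\epsilon}\frac{e^{-\mu r}}{r}\,\d\mu=\frac{e^{-\epsilon r}-e^{-r/\epsilon}}{r^2}~,\qquad 0<\epsilon<1~.
\end{equation}
The results are the following.
\begin{itemize}
\item {\bf Theorem 1.} For every attractive central potential,
\[ g_3\le 0.998\,g_2~. \]
\item {\bf Theorem 2.} For the potentials (\ref{veps}),
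\[ \liminf_{\epsilon\to0}\ g_3/g_2\ge\tfrac43(\sqrt3-1)>0.976~. \]
\item {\bf Theorem 3.} If one of the three pair interactions is switched off, then $g_3/g_2\to1$ for the potentials (\ref{veps}) as $\epsilon\to0$.
\end{itemize}

Theorem 1 is the main result, and a converse to the Richard--Fleck bound. Theorem~2 shows that its constant cannot be lowered much, and that the value $0.8$ does not extend to all monotonic short-range potentials. Since two resonant pairs are enough for the Efimov effect, Theorem 3 shows that this effect alone does not produce a uniform window.

The proofs use product wave functions of the type introduced by Jastrow \cite{Jastrow}. For inverse-square forces, the role of the circumradius of the three particles was recognised in \cite{HHLT}, and Lundholm \cite{Lundholm} combined such products with a power of the hyperradius. Theorem 2 follows from his ansatz with another choice of exponents. The new step, in Theorem 1, is to control the three-body term for an arbitrary pair wave function, which may have structure on any number of length scales.

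\section{Understanding the window}
Theorem 1 is proved in Secs.~\ref{s:pair}--\ref{s:cost}, and the other two in Secs.~\ref{s:narrow} and \ref{s:two}.

\subsection{The critical pair}\label{s:pair}
Let $v_n=\min(v,n)$ for $1/n<r<n$, and $v_n=0$ elsewhere. Then $g_3(v)\le g_3(v_n)$. Moreover $g_2(v_n)\to g_2(v)$ by monotone convergence, since $1/g_2=\sup\int v f^2/\int|\nabla f|^2$. We may thus assume that $v$ is bounded and vanishes near $0$ and near $\infty$. We normalise it so that $g_2=1$.

Let $u$ be the regular solution of $-(ru)''=v\,ru$. As the pair is exactly at threshold, $u$ is positive, constant at small $r$, and proportional to $1/r$ at large $r$. Hence $ru$ is concave and non-decreasing. The flux $\Phi=-r^2u'$ is non-negative and non-decreasing, because $\Phi'=r^2vu$. Define
\begin{equation}
\omega=-\frac{ru'}{u}~,\qquad Y=ru^2~,\qquad G=\omega Y=u\Phi~,\qquad I=\int Y^3\,\d t~,
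\end{equation}
where $t=\ln r$. The function $Y$ decays as $e^{-|t|}$ at both ends. With a dot for $\d/\d t$,
\begin{equation}\label{basic}
0\le\omega\le1~,\qquad \dot Y=Y-2G~,\qquad r^2vY=\dot G+\omega G\le\tfrac12(Y-\ddot Y)~.
\end{equation}
A subscript, as in $Y_b$, will indicate the value at $r=b$.

\medskip\noindent{\bf Lemma 1.} {\it If $b\le c\le2b$ and $y=b/c$, then}
\[ Y_c\ge yY_b~,\qquad G_c\ge G_b\,[1-(1-y)\omega_b]\ge yG_b~. \]

\noindent{\it Proof.} Rescale so that $b=1$ and $u(1)=1$. As $ru$ is non-decreasing, $u_c\ge y$, and thus $Y_c\ge y$. As $\Phi$ is non-decreasing, $\Phi_c\ge\omega_b$ and
\[ u_c=1-\int_1^c\Phi\,\frac{\d r}{r^2}\ge1-(1-y)\Phi_c~. \]
The function $f(s)=s[1-(1-y)s]$ increases on $[0,1]$, since $y\ge1/2$. If $\Phi_c\le1$, then $G_c\ge f(\Phi_c)\ge f(\omega_b)$. If $\Phi_c>1$, then $G_c\ge y=f(1)\ge f(\omega_b)$. The last inequality of the lemma follows from $\omega_b\le1$. $\Box$

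\medskip
The correlation between two length scales is described by
\[ \varphi(x)=\frac1I\int Y^2(t)\,Y(t+\ln x)\,\d t~,\qquad 0<x\le1~. \]

\noindent{\bf Lemma 2.} {\it One has $0\le1-\varphi(x)\le(1-x)^2$ and, with $D=x\,\d/\d x$,}
\begin{equation}\label{corr}
\int[4\omega(t)-1]\,Y^2(t)\,G(t+\ln x)\,\d t=\frac I2\,(1-D^2)\varphi(x)~.
\end{equation}

\noindent{\it Proof.} H\"older's inequality gives $\varphi\le1$. Also $\varphi(1)=1$ and $\varphi'(1)=I^{-1}\int Y^2\dot Y\,\d t=0$.

The operator $D$ acts as $\d/\d t$ on the second factor or, after integration by parts, as $-\d/\d t$ on the first. Thus $1-D$ replaces the shifted $Y$ by $2G$. Likewise $1+D$ replaces $Y^2$ by $(4\omega-1)Y^2$, and $2-D$ replaces it by $4(1-\omega)Y^2$. This proves (\ref{corr}), as well as
\[ x^3(\varphi/x)''=(1-D)(2-D)\varphi\ge0~. \]
So $\varphi/x$ lies above its tangent at $x=1$, which is $2-x$. $\Box$

\subsection{Trial function}
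Let $a\le b\le c$ be the sides of the triangle formed by the particles, $\theta_a,\theta_b,\theta_c$ the opposite angles, and $R$ the circumradius. We take the symmetric function
\begin{equation}\label{trial}
\Psi=F\,u_au_bu_c~,\qquad F=\chi F_0~,\qquad F_0=b^{-1/8}c^{-3/8}~,\qquad \chi=\min\{1,(16a/c)^\eta\}~,
\end{equation}
with $\eta=1/32$. It is $O(c^{-1/2})$ at small $c$ and $O(c^{-5/2}u_a)$ at large $c$, and $|\nabla\Psi|\le\mathrm{const}\,\Psi/a$. Its norm and its kinetic energy are therefore finite.

For $U=u_au_bu_c$, the two-body equation gives
\begin{equation}\label{local}
\frac{H_3U}{U}=(1-g)(v_a+v_b+v_c)-\sum_{\rm cyc}\omega_a\omega_b\frac{\cos\theta_c}{ab}~,
\end{equation}
and an integration by parts gives
\begin{equation}\label{gsr}
\langle FU|H_3|FU\rangle=\int\Big[\tfrac12U^2\sum_i|\nabla_iF|^2+F^2\,UH_3U\Big]~.
\end{equation}
The volume element is $8\pi^2abc\,\d a\,\d b\,\d c$ for each of the six orderings of the sides. Writing $\int'$ for the integral with $\d a\,\d b\,\d c$ over $a\le b\le c\le a+b$, we obtain
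\begin{equation}\label{split}
\frac{\langle\Psi|H_3|\Psi\rangle}{48\pi^2}=K-A+(1-g)P~,
\end{equation}
where
\[ K=\int'Y_aY_bY_c\,F^2\kappa~,\qquad P=\int'Y_aY_bY_c\,F^2(v_a+v_b+v_c)~, \]
and $A$ comes from the last term of (\ref{local}). In terms of the exponents $e_a=-a\,\partial_a\ln F^2$, etc.,
\begin{equation}\label{kappa}
\kappa=\frac14\sum_{\rm cyc}\Big[\frac{e_a^2}{a^2}+e_ae_b\frac{\cos\theta_c}{ab}\Big]~.
\end{equation}

The cosines in $A$ have no definite sign, but they can be removed. Return for a moment to unordered sides $r_1,r_2,r_3$. At fixed $r_1$ and $r_2$, one has $r_3\cos\theta_3\,\d r_3=\frac12r_1r_2\,\d(\sin^2\theta_3)$. The function $\sin^2\theta_3=r_3^2/4R^2$ vanishes at both ends of the range of $r_3$. Hence
\[ \int\frac{\cos\theta_3}{r_1r_2}\,Y_3F^2\,\d r_3=\int\frac{2\omega_3+e_3}{8R^2}\,Y_3F^2\,\d r_3~. \]
Summing over the three vertices, we find
\begin{equation}\label{A}
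A=\int'Y_aY_bY_c\,\frac{F^2}{8R^2}\,\big[6\omega_a\omega_b\omega_c+e_a\omega_b\omega_c+e_b\omega_c\omega_a+e_c\omega_a\omega_b\big]~.
\end{equation}

Finally, let $W\ge0$ be homogeneous of degree $-3$ in the sides. H\"older's inequality for the integral over the size of the triangle, at fixed shape, gives
\begin{equation}\label{holder}
\int'Y_aY_bY_c\,W\le I\int_{1/2}^1\d y\int_{1-y}^y\d a\;W(a,y,1)~.
\end{equation}

\subsection{Three-body attraction}
We first set $\chi=1$, so that $(e_a,e_b,e_c)=(0,\frac14,\frac34)$, and denote the corresponding integrals by $A_0$ and $K_0$. With $b=e^t$, $a=xb$ and $c=zb$,
\[ A_0=\frac18\int\d t\int_0^1\d x\int_1^{1+x}\d z\;\frac{\Delta}{x^2z^{11/4}}\;G_a\Big[6G_bG_c+\tfrac14Y_bG_c+\tfrac34G_bY_c\Big]~. \]
Here $\Delta=2x^2(1+z^2)-x^4-(z^2-1)^2\ge0$ is Heron's polynomial, so that $b^2/R^2=\Delta/(xz)^2$.

Put $y=1/z\in[\frac12,1]$ and $\omega=\omega_b$. By Lemma 1, the bracket is at least $Y_b^2$ times the left-hand side of
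\begin{equation}\label{line}
6\omega^2[1-(1-y)\omega]+y\omega\ \ge\ \ell(y)\,(4\omega-1)~,\qquad \ell(y)=\frac{11+48y}{30}~.
\end{equation}
Both sides of (\ref{line}) are affine in $y$, so it suffices to check the end points. At $y=1$ their difference is $6\omega^2-\frac{103}{15}\omega+\frac{59}{30}$, whose discriminant is $-11/225$. At $y=\frac12$ it is $(1-\omega)(3\omega^2-3\omega+\frac76)\ge0$.

Since $G_a\ge0$, we can insert (\ref{line}) and use (\ref{corr}):
\begin{equation}\label{A0}
A_0\ge\frac I{16}\int_0^1k(x)\,(1-D^2)\varphi(x)\,\d x~,\qquad k(x)=\frac1{x^2}\int_1^{1+x}\frac{w(z)}{z^2}\,\Delta\,\d z~,
\end{equation}
with $w(z)=z^{-3/4}\ell(1/z)$. Now write $\varphi=1-(1-\varphi)$ and integrate twice by parts. There is no boundary term: $1-\varphi$ has a double zero at $x=1$, while $k$ and $Dk$ are $O(x)$ at $x=0$. This gives
\begin{equation}\label{parts}
\int_0^1k\,(1-D^2)\varphi\,\d x=\int_0^1k\,\d x+\int_0^1(1-\varphi)\,(x^3k')'\,\frac{\d x}x~.
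\end{equation}

The first term is an integral over the shapes of the triangle, and can be evaluated at $c=1$, $b=y$. There
\[ \int_{1-y}^y\frac{\d a}{R^2}=\frac13\Big(16y-\frac8{y^2}+\frac3{y^3}\Big)~. \]
Multiplying by $y^{-1/4}\ell(y)$ and integrating over $[\frac12,1]$, we get, with $\sigma=2^{1/4}$,
\begin{equation}\label{intk}
\int_0^1k\,\d x=\frac{11}{30}\cdot\frac{1492-1024\sigma}{315}+\frac85\cdot\frac{1948-1536\sigma}{165}>1.4962~.
\end{equation}

For the second term, let $n=x^2k$, so that $(x^3k')'=xn''-n'$. At $z=1+x$ one has $\Delta=0$ and $\partial_x\Delta=8x(1+x)$. Also $(x\partial_x^2-\partial_x)\Delta=-8x^3$ for all $z$. Therefore
\[ (x^3k')'=8x^2B(x)~,\qquad B(x)=\frac{w(1+x)}{1+x}-x\int_1^{1+x}\frac{w(z)}{z^2}\,\d z~. \]
The function $B$ is decreasing, and to three decimals
\[ B(\tfrac34)=0.481-0.441>0~,\qquad B(1)=0.347-0.643>-0.3~. \]
By Lemma 2, the second term of (\ref{parts}) is thus at least $-2.4\int_{3/4}^1(1-x)^2\,\d x=-0.0125$. We conclude that, whatever the potential,
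\begin{equation}\label{Abound}
A_0>0.0927\,I~.
\end{equation}

\subsection{Kinetic energy}
For $\chi=1$, $c=1$ and $b=y$, Eq.~(\ref{kappa}) reads
\[ \kappa_0=\frac1{64}\Big[\frac1{y^2}+9+\frac{3(1+y^2-a^2)}{2y^2}\Big]~. \]
Then (\ref{holder}) gives
\begin{equation}\label{Kbound}
K_0\le\frac I{64}\int_{1/2}^1\frac{2y-1}{y^{1/4}}\Big(10+\frac1{2y}+\frac2{y^2}\Big)\d y=\frac{244\sigma-227}{1120}\,I<0.0564\,I~.
\end{equation}

We now restore $\chi$, whose purpose is to keep $P/I$ bounded uniformly in $v$. It acts only for $a<c/16$, where $(e_a,e_b,e_c)=(-2\eta,\frac14,\frac34+2\eta)$. In this region,
\[ \kappa-\kappa_0=\eta^2\Big[\frac1{a^2}+\frac1{c^2}-\frac{\cos\theta_b}{ac}\Big]+\eta\Big[\frac3{4c^2}+\frac{\cos\theta_a}{8bc}\Big]-\frac\eta{8a}\Big[\frac{\cos\theta_c}b+\frac{3\cos\theta_b}c\Big]~. \]
Since $\cos\theta_b\ge0$, $\cos\theta_c\ge-\cos\theta_b$ and $b\ge c/2$, the last bracket is non-negative, and
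\[ \kappa\le\kappa_0+\frac{\eta^2}{a^2}+\frac{\eta+\eta^2}{c^2}~. \]

For $\chi=1$, the bracket of (\ref{A}) lies between $0$ and $7$. The new exponents lower it by at most $2\eta$. Moreover $1-\chi^2\le2\eta\ln(c/16a)$ and $1/(8R^2)\le1/(2c^2)$. At $c=1$, the side $b$ runs over $[1-a,1]$, where $F_0^2\le(16/15)^{1/4}<1.02$. Applying (\ref{holder}) to all these corrections, we find
\begin{align*}
(K-A)-(K_0-A_0)&\le1.02\,I\int_0^{1/16}\Big[\frac{\eta^2(16a)^{2\eta}}{a^2}+2\eta+\eta^2+7\eta\ln\frac1{16a}\Big]a\,\d a\\
&=1.02\,I\Big[\frac\eta2+\frac{2\eta+\eta^2}{512}+\frac{7\eta}{1024}\Big]<0.0163\,I~.
\end{align*}
Together with (\ref{Abound}) and (\ref{Kbound}), this yields
\begin{equation}\label{gain}
K-A<-0.02\,I~.
\end{equation}

\subsection{Lowering the coupling}\label{s:cost}
It remains to bound $P$. In terms of unordered sides, symmetry and $2Y_2Y_3\le Y_2^2+Y_3^2$ give
\[ P\le\frac12\int\d r_1\,\d r_2\;v(r_1)\,Y_1Y_2^2\int F^2\,\d r_3~. \]

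Let $r_<$ and $r_>$ be the smaller and the larger of $r_1,r_2$, and take $r_>=1$. Then $r_3=1\pm s$ with $0<s<r_<$. The two values of $F_0^2$ add up to at most
\[ (1+s)^{-3/4}+\big[\max(1-s,\tfrac12)\big]^{-1/4}~. \]
This function equals $2$ at $s=0$, is convex up to $s=\frac12$, where it is less than $2$, and decreases afterwards. So it never exceeds $2$. Since also $a\le r_1$ and $c\ge r_2$, we have, in any units,
\[ \int F^2\,\d r_3\le\frac{2r_<}{r_>}\,\min\{1,(16r_1/r_2)^{2\eta}\}~. \]

Set $r_1=e^t$, $r_2=e^{t+s}$ and $L=\ln16$. Using (\ref{basic}), and $e^{2s}\le e^s$ for $s<0$, we get
\[ P\le\frac12\iint(Y-\ddot Y)(t)\,Y^2(t+s)\,h(s)\,\d t\,\d s~,\qquad
h(s)=\begin{cases}e^s,&s<0,\\ 1,&0\le s\le L,\\ e^{-2\eta(s-L)},&s>L.\end{cases} \]
Two integrations by parts transfer the derivatives to $h$. The distribution $h-h''$ is a positive measure, because the slope of $h$ jumps downwards at $0$ and at $L$, and $h''\le h$ elsewhere. Its total mass is $\int h\,\d s=1+L+1/(2\eta)$. As $\int Y(t)Y^2(t+s)\,\d t\le I$ for every $s$,
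\begin{equation}\label{Pbound}
P\le\tfrac12(17+\ln16)\,I<9.9\,I~.
\end{equation}

At $g=0.998$, Eqs.~(\ref{split}), (\ref{gain}) and (\ref{Pbound}) give
\[ \frac{\langle\Psi|H_3|\Psi\rangle}{48\pi^2}<(-0.02+0.0198)\,I<0~. \]
This proves Theorem 1. $\Box$

\subsection{Narrow windows}\label{s:narrow}
We use a standard criterion (see, e.g., \cite{Lundholm}). Suppose that a positive function $\Psi$, smooth away from the collisions, satisfies $H_3\Psi\ge0$ there. Then $H_3$ has no negative expectation value. Indeed, (\ref{gsr}) with $U=\Psi$ proves this for wave functions that vanish near the collisions, and these are dense because the collisions have codimension three.

Let $T$ be the kinetic energy, $\rho^2=(a^2+b^2+c^2)/3$, and
\[ \Psi=(abc)^{-\alpha}\rho^{-\gamma}~,\qquad\gamma=2-3\alpha~. \]
The operator $-2T$ is the six-dimensional Laplacian, with radial variable $\rho$. From the identity $\sum_{\rm cyc}\cos\theta_c/(ab)=1/(2R^2)$ \cite{HHLT}, one finds
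\begin{equation}
\frac{T\Psi}{\Psi}=\alpha(1-\alpha)\Big(\frac1{a^2}+\frac1{b^2}+\frac1{c^2}\Big)-\frac{\alpha^2}{2R^2}+\frac{\gamma^2}{2\rho^2}~.
\end{equation}
Every triangle has $\rho^2\le3R^2$. For $\alpha=1-1/\sqrt3$, one has $\gamma^2=3\alpha^2$, and the last two terms have a non-negative sum. Hence the potential $1/r^2$ has
\[ g_3\ge\alpha(1-\alpha)=\tfrac13(\sqrt3-1)~. \]
This also raises the three-particle Hardy constant of \cite{HHLT}, which is $2g_3$ in our notation, from at least $0.43$ to at least $0.488$.

The same bound on $g_3$ holds for $v_\epsilon\le1/r^2$. As $\epsilon\to0$, $v_\epsilon$ increases to $1/r^2$, so that $g_2(v_\epsilon)$ tends to the ordinary Hardy constant $1/4$. This proves Theorem 2. $\Box$

\subsection{Two interacting pairs}\label{s:two}
Let now $\vec a=\vec r_2-\vec r_1$ and $\vec b=\vec r_3-\vec r_1$ be the separations of the two interacting pairs, with no ordering implied, and $\theta$ the angle between them. Then $T=-\nabla_a^2-\nabla_b^2-\nabla_a\!\cdot\!\nabla_b$. Put
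\[ Q=a^2+b^2-\tfrac32\,\vec a\cdot\vec b~,\qquad \xi=\frac{2\,\vec a\cdot\vec b}{a^2+b^2}~, \]
and take $\Psi=UF$ with $U=(ab)^{-1/2}$ and $F=Q^{-1/2}$. Differentiation gives
\begin{gather*}
\frac{TU}U=\frac1{4a^2}+\frac1{4b^2}-\frac{\cos\theta}{4ab}~,\qquad
\frac{TF}F=\frac1Q\Big[\frac{15}4-\frac{78-69\xi}{32-24\xi}\Big]~,\\
-\sum_i\nabla_i\ln U\cdot\nabla_i\ln F=-\frac5{4Q}+\frac{(a^2+b^2)\cos\theta}{4abQ}~.
\end{gather*}
Adding these and using $\cos^2\theta\ge\xi^2$, we obtain
\[ \frac{T\Psi}\Psi-\frac1{4a^2}-\frac1{4b^2}=\frac1Q\Big[\frac52+\frac38\cos^2\theta-\frac{78-69\xi}{32-24\xi}\Big]\ge\frac{2+9\xi+12\xi^2-9\xi^3}{(32-24\xi)\,Q}~. \]
The numerator is positive for $0\le\xi\le1$. It is also positive for $\xi<0$, since $2+9\xi+12\xi^2$ has no real root.

Thus $g_3(v_\epsilon)\ge1/4$ for this system. On the other hand, $g_3\le g_2$, as is seen by removing one particle to infinity, and $g_2(v_\epsilon)\to1/4$. This proves Theorem 3. $\Box$

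\section{Outlook}
The largest possible value of $g_3/g_2$ for attractive central forces is now enclosed,
\[ 0.976<\sup_v\,\frac{g_3}{g_2}\le0.998~. \]
Its exact value is not determined here. The guaranteed window is much narrower than the $20\%$ found for a single Yukawa potential. By Theorem 2, this is unavoidable once a wide spectrum of exchanged masses is allowed.

Only the product of mass and coupling matters for the threshold. So if an attraction binds two hadrons of mass $m$, it also binds three hadrons of mass $0.998\,m$. This applies to bosons. It also applies to baryons with enough spin--isospin states to allow a symmetric orbital wave function, provided that the force does not depend on these states.

Tensor forces and the rearrangement of quarks into other hadrons are outside the present treatment. Repulsive cores cannot be admitted without restriction, since a wide core drives $g_3/g_2$ towards $1$ \cite{Mosz}. Extending the bound to the coupled partial waves of pion exchange would be the next step towards the charmed nuclei envisaged in \cite{survey}.

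\end{document}
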